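\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmm}{Theorem}
\renewcommand{\thethmm}{\Alph{thmm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\syz{\Omega}
\def\ul{\mathrm{Ul}}
\def\ocm{\mathrm{\Omega CM}}
\def\ocms{\mathrm{\Omega CM}^\times}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Tr{\operatorname{Tr}}
\def\tr{\operatorname{tr}}
\def\soc{\operatorname{Soc}}
\def\add{\operatorname{add}}
\def\C{\mathbb{C}}

\begin{document}
\title[Ulrich modules and the top Koszul class]{Ulrich modules, syzygies and the top Koszul class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
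Let $R$ be a singular Cohen--Macaulay local ring of dimension $d$ with minimal multiplicity.
Kobayashi and Takahashi determined when the Ulrich $R$-modules coincide with the minimal syzygies of maximal Cohen--Macaulay modules.
We give a short proof of their theorem, including its assertions on almost Gorenstein rings and on dimensions one and two.
The proof evaluates homomorphisms at a single element of the $d$th syzygy of the residue field, and needs no induction on $d$.
We also show that the two classes coincide exactly when the exact category of Ulrich modules is Frobenius.
\end{abstract}
\maketitle

\section*{Introduction}

A maximal Cohen--Macaulay module never needs more generators than its multiplicity.
The modules that attain this bound are named after Ulrich \cite{U}.
Brennan, Herzog and Ulrich \cite{BHU} found such modules over every Cohen--Macaulay local ring $R$ of minimal multiplicity, among the high syzygies of the residue field.
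Kobayashi and Takahashi \cite{KT} compared the category $\ul(R)$ of Ulrich modules over such a ring with the category $\ocms(R)$ of syzygies of maximal Cohen--Macaulay modules that have no free summand.
The purpose of this paper is to simplify the proof of their main result, \cite[Theorem B]{KT}, which reads as follows.

\begin{thmm}[Kobayashi--Takahashi]\label{A}
Let $(R,\m,k)$ be a singular Cohen--Macaulay local ring of dimension $d$, with minimal multiplicity and a canonical module $\omega$.
Put $X=\syz^dk$ and $(-)^\dag=\Hom_R(-,\omega)$.
Among the statements
\begin{enumerate}[\quad\rm(1)]
\item $\ul(R)=\ocms(R)$,
\item $M^\dag\in\ocms(R)$ for every $M\in\ocms(R)$,
\item $X^\dag\in\ocms(R)$,
\item $\Tor_1^R(\Tr(X^\dag),\omega)=0$,
\item $\Ext_R^{d+1}(\Tr(X^\dag),R)=0$, and $R_\p$ is Gorenstein for all primes $\p\ne\m$,
\item $X$ is a quotient of $\omega^{\oplus n}$ for some $n$,
\item $X\cong X^\dag$,
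\item $R$ is almost Gorenstein,
\end{enumerate}
the following relations hold.
\begin{enumerate}[\quad\rm(a)]
\item The first six are equivalent, and they follow from {\rm(7)}.
\item For $d>0$ and $k$ infinite, they imply {\rm(8)}.
\item For $d=1$ and $k$ infinite, all eight are equivalent.
\item If $R$ is complete and normal, $d=2$, $k=\C$, and $R$ is not a cyclic quotient singularity, then the first seven are equivalent.
\end{enumerate}
\end{thmm}

The proof in \cite{KT} runs two inductions on $d$, both based on the decomposition of $\syz^ik$ modulo a regular element \cite{T}.
It also draws on a characterization of $n$-torsionfree modules, on the one-dimensional theory of \cite{Ko}, on the deformation of almost Gorenstein rings \cite{GTT}, and on Cohen--Macaulay approximations modulo a regular element.
None of these is needed here.
We use one observation instead: the Koszul complex of a parameter ideal $Q$ singles out an element $u\in X$ such that
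$$
\Hom_R(X,M)\longrightarrow\soc(M/QM),\qquad f\longmapsto f(u),
$$
is surjective for every maximal Cohen--Macaulay module $M$.
For an Ulrich module and a suitable $Q$ the target is $M/\m M$, so $X$ generates $M$ by Nakayama's lemma.
This is the heart of (a).
Taking $M=R$ leads to (b), and a splitting criterion in terms of $u$ gives (d).
Beyond textbook material, the only result quoted without proof is the characterization of cyclic quotient singularities by Yoshino and Kawamoto \cite{YK}.
As in \cite{KT}, it serves to translate the hypothesis of (d).

The method also gives the following theorem.
Its first assertion is \cite[Theorem C]{KT}.
The ``only if'' part of the second is obtained in \cite{KT} for the rings in (c) and (d); we have not found the general case in the literature.

\begin{thmm}\label{B}
Let $R$ and $X$ be as in Theorem \ref{A}.
With all short exact sequences of Ulrich modules, $\ul(R)$ is an exact category with enough projectives and injectives, and these form $\add X$ and $\add X^\dag$, respectively.
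One has $\ul(R)=\ocms(R)$ if and only if $\add X=\add X^\dag$, that is, if and only if this exact category is Frobenius.
\end{thmm}

Several ideas below come from earlier work.
The element $u$ represents Hochster's canonical element \cite{H}, and the isomorphism behind the displayed map is that of Rees \cite[Lemma 1.2.4]{BH}.
Lemma \ref{serre} rests on an argument of Serre \cite{S}.
From \cite{KT} we keep the plan of generating Ulrich modules by $X$ and of using the fundamental module, as well as the short arguments for Lemma \ref{dual}, for Proposition \ref{gen}(ii), and for the fact that $X\in\ocm(R)$.
Dao, Dey and Dutta \cite[Section 3]{DDD} proved by induction on $d$ that short exact sequences of Ulrich modules ending in $X$ split; Lemma \ref{split} is a sharper form of this.
Proposition \ref{ag} is due to Herzog, Hibi and Stamate \cite[Theorem 6.6]{HHS}, and Proposition \ref{one} to Kobayashi \cite{Ko}.
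Everything we use from these sources is proved here.

Section \ref{s1} introduces the element $u$.
Section \ref{s2} proves parts (a) and (b) of Theorem \ref{A}.
Section \ref{s3} proves parts (c) and (d), and then Theorem \ref{B}.

\section*{Convention}

From now on $R$, $\omega$ and $X$ are as in Theorem \ref{A}, and (1)--(8) refer to the statements listed there.
Modules are finitely generated, and ``CM'' means maximal Cohen--Macaulay or zero.
We write $\Tr$ for the Auslander transpose, $(-)^*$ for $\Hom_R(-,R)$, and $\add M$ for the category of summands of the modules $M^{\oplus n}$.
The category $\ocm(R)$ consists of the submodules of free modules with CM quotient, and $\ocms(R)$ of those among them with no nonzero free summand.
We say that $N$ \emph{generates} $M$ if $M$ is a quotient of some $N^{\oplus n}$, or equivalently if the evaluation map $\Hom_R(N,M)\otimes_RN\to M$ is surjective.
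The \emph{trace} $\tr N$ is the image of $N^*\otimes_RN\to R$.

We use canonical duality freely; see \cite[Section 3.3]{BH}.
A \emph{minimal reduction} is a parameter ideal $Q$ that is a reduction of $\m$; one exists when $k$ is infinite.
For any such $Q$ and any CM module $M$ one has $e(M)=\ell(M/QM)$, so $M$ is Ulrich if and only if $\m M=QM$.
Our hypotheses on $R$ give $\m^2=Q\m$ and $Q\ne\m$; see \cite[Section 4.6]{BH}.

The ring $R'=R[t]_{\m R[t]}$ satisfies the same hypotheses as $R$ and has infinite residue field.
The faithfully flat functor $-\otimes_RR'$ commutes with $\Hom$, with traces, and with the formation of $\omega$ and $X$.
It preserves and reflects the CM and Ulrich properties, generation, and the splitting of a surjection.
This is what we invoke when we assume that $k$ is infinite.

\section{Homomorphisms from $\syz^dk$}\label{s1}

In this section we assume that $k$ is infinite, and describe the maps from $X$ to a CM module.

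\begin{nota}
Fix a minimal reduction $Q=(x_1,\dots,x_d)$.
Let $K$ be the Koszul complex of $x_1,\dots,x_d$, let $F$ be the minimal free resolution of $k$, and lift $R/Q\to k$ to a chain map $\varphi:K\to F$.
The module $X$ is the cokernel of $F_{d+1}\to F_d$.
It is CM, and for $d>0$ it is a submodule of $\m F_{d-1}$.
Let $u\in X$ be the class of $\varphi_d(1)$, where $1\in R=K_d$.
\end{nota}

The rest of the paper is built on the next lemma.

\begin{lem}\label{key}
Let $M$ be a CM module.
The rule $f\mapsto f(u)+QM$ on $\Hom_R(X,M)$ induces an isomorphism $\Ext_R^d(k,M)\cong\soc(M/QM)$, natural in $M$.
In particular:
\begin{enumerate}[\rm(i)]
\item if $v\in M$ and $\m v\subseteq QM$, then $f(u)\equiv v\pmod{QM}$ for some $f:X\to M$;
\item if $f:X\to M$ satisfies $f(u)\in QM$, then $f(X)\subseteq\m M$.
\end{enumerate}
\end{lem}

\begin{proof}
The $d$-cocycles of $\Hom_R(F,M)$ are the maps $X\to M$, and the $d$th cohomology of $\Hom_R(K,M)$ is $M/QM$.
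So the rule describes the map $\Ext^d_R(k,M)\to\Ext_R^d(R/Q,M)=M/QM$ induced by $R/Q\to k$.
Since $M$ is CM, $\Ext_R^d(-,M)$ is left exact on modules of finite length.
Apply it to the presentation $(R/Q)^{\oplus r}\to R/Q\to k\to0$ given by generators of $\m$.
This shows that our map is injective with image $\soc(M/QM)$, and (i) follows.
In (ii) the map $f$ is a coboundary, so it takes values in $\m M$ by the minimality of $F$.
\end{proof}

\begin{lem}\label{split}
Let $\pi:M\to X$ be a homomorphism with $M$ CM.
If $u=\pi(v)$ for some $v\in M$ with $\m v\subseteq QM$, then $\pi$ is a split surjection.
\end{lem}

\begin{proof}
Take $f$ as in Lemma \ref{key}(i).
Then $(\pi f-1)(u)\in QX$, so $(\pi f-1)(X)\subseteq\m X$ by Lemma \ref{key}(ii).
By Nakayama's lemma $\pi f$ is surjective, and hence an automorphism of $X$.
\end{proof}

We need two more facts about $u$.

\begin{lem}\label{serre}
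One has $u\notin\m X$, and every element of $\m$ equals $f(u)$ for some $f\in X^*$.
\end{lem}

\begin{proof}
We first show that each $\varphi_i$ is a split injection, that is, injective modulo $\m$.
This is clear for $i=0$.
Suppose it holds for $i-1$, and let $z\in K_i$ satisfy $\varphi_i(z)\in\m F_i$.
Then $\varphi_{i-1}(\partial z)\in\m^2F_{i-1}$, so $\partial z\in\m^2K_{i-1}$.
The $x_j$ are linearly independent modulo $\m^2=Q\m$, so this forces $z\in\m K_i$.

The case $i=d$ gives $u\notin\m X$.
If $d>0$, a retraction of $\varphi_{d-1}$ sends $u\in F_{d-1}$ to $\partial(1)=(\pm x_1,\dots,\pm x_d)$.
Hence the ideal $\{f(u)\mid f\in X^*\}$ contains $Q$, as it trivially does for $d=0$.
By Lemma \ref{key}(i) its image in $R/Q$ contains $\soc(R/Q)=\m/Q$.
\end{proof}

\section{Ulrich modules versus syzygies}\label{s2}

In this section $k$ is arbitrary.
We first express membership of $\ocm(R)$ in terms of generation.

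\begin{lem}\label{dual}
A CM module $M$ lies in $\ocm(R)$ if and only if $\omega$ generates $M^\dag$.
\end{lem}

\begin{proof}
The duality $(-)^\dag$ exchanges exact sequences $0\to M\to R^{\oplus n}\to N\to0$ and $0\to N^\dag\to\omega^{\oplus n}\to M^\dag\to0$ of CM modules, and the kernel of a surjection of CM modules is CM.
\end{proof}

\begin{prop}\label{gen}
\begin{enumerate}[\rm(i)]
\item If $M$ is Ulrich, then $M$ has no nonzero free summand, $M^\dag$ is Ulrich, and $X$ generates $M$.
\item $\ocms(R)\subseteq\ul(R)$.
\item $X\in\ocms(R)$ and $\m\subseteq\tr X$.
\end{enumerate}
\end{prop}

\begin{proof}
A module has a nonzero free summand exactly when it generates $R$.
By this and Lemma \ref{dual}, we may assume that $k$ is infinite.

(i) The ideal $\m$ kills $M/QM$.
It therefore kills $M^\dag/QM^\dag\cong\Hom_R(M/QM,\omega/Q\omega)$, but it does not kill $R/Q$.
This gives the first two claims.
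By Lemma \ref{key}(i) the images of the maps $X\to M$ span $M$ modulo $QM$, and Nakayama's lemma gives the third.

(ii) Let $M\subseteq P$ with $P$ free and $P/M$ CM.
If $M$ has no free summand, then $M\subseteq\m P$.
Thus $\m M\subseteq M\cap QP=QM$, where the equality holds because $\Tor_1^R(P/M,R/Q)=0$.

(iii) We claim that $X$ is Ulrich.
This is clear for $d=0$.
For $d>0$ the module
$$
(X\cap QF_{d-1})/QX\cong\Tor_1^R(\syz^{d-1}k,R/Q)\cong\Tor_d^R(k,R/Q)\cong k
$$
contains both $\m X/QX$ and the class of $u$.
As $u\notin\m X$, the submodule $\m X/QX$ is proper, hence zero.
This proves the claim, and so $X$ has no free summand by (i).

There is an exact sequence $0\to k^{\oplus n}\to R/Q\to k\to0$ with $n\ge1$.
Since $R/Q$ has projective dimension $d$, the horseshoe lemma gives an exact sequence $0\to X^{\oplus n}\to P\to X\to0$ with $P$ free.
The quotient of $P$ by one copy of $X$ is an extension of $X$ by $X^{\oplus(n-1)}$, so $X\in\ocm(R)$.
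Finally, $\m\subseteq\tr X$ by Lemma \ref{serre}.
\end{proof}

We can now prove Theorem \ref{A}(a).

\begin{thm}\label{main}
Statements {\rm(1)--(6)} are equivalent and follow from {\rm(7)}.
They imply that $\m\subseteq\tr\omega$.
\end{thm}

\begin{proof}
Proposition \ref{gen}(i) gives (1)$\Rightarrow$(2).
Proposition \ref{gen}(iii) gives (2)$\Rightarrow$(3) and (7)$\Rightarrow$(3).
Lemma \ref{dual} gives (3)$\Rightarrow$(6).

(6)$\Rightarrow$(1):
Let $M$ be Ulrich.
Then $M^\dag$ is Ulrich, so it is generated by $X$, and hence by $\omega$.
Thus $M\in\ocm(R)$, and $M$ has no free summand.
The reverse inclusion is Proposition \ref{gen}(ii).

(4)$\Leftrightarrow$(6):
Put $Y=X^\dag$ and take a free presentation $P_1\to P_0\to Y\to0$.
Tensoring the exact sequence $0\to Y^*\to P_0^*\to P_1^*\to\Tr Y\to0$ with $\omega$ identifies $\Tor_1^R(\Tr Y,\omega)$ with the cokernel of the natural map $Y^*\otimes_R\omega\to\Hom_R(Y,\omega)$.
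Under the duality isomorphisms $Y^*\cong\Hom_R(\omega,X)$ and $\Hom_R(Y,\omega)\cong X$, this is the evaluation map.

(4)$\Leftrightarrow$(5):
If (4) holds, then so does (6), whence $\m\subseteq\tr X\subseteq\tr\omega$.
For $\p\ne\m$ the module $\omega_\p$ then has a free summand, so $R_\p$ is Gorenstein.
In proving the equivalence we may therefore assume that $R_\p$ is Gorenstein for all $\p\ne\m$.
Put $T=\Tr Y$, and consider the standard spectral sequence
$$
E_2^{pq}=\Ext_R^p(\Tor_q^R(T,\omega),\omega)\ \Longrightarrow\ \Ext_R^{p+q}(T,R).
$$
For $q>0$ the module $\Tor_q^R(T,\omega)$ has finite length.
So $E_2^{pq}=0$ if $p>d$, and also if $p<d$ and $q>0$.
All differentials vanish, and $\Ext_R^{d+1}(T,R)\cong E_2^{d1}$.
This is the Matlis dual of $\Tor_1^R(T,\omega)$.
\end{proof}

\begin{rem}
The longer list in \cite[Theorem 3.8]{KT} has four more conditions, and these follow too.
Three of them ask that $X^\dag\in\ocm(R)$, that every map $X^\dag\to\omega$ factor through a free module, and that $\Hom_R(\omega,X)\otimes_R\omega\to X$ be onto.
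Each restates (6), by Lemma \ref{dual} and the proof of (4)$\Leftrightarrow$(6).
The fourth asks that $\ocms(R)$ be closed under CM quotients.
It follows from (1), since a CM quotient of an Ulrich module is Ulrich.
It implies (1) by Proposition \ref{gen}.
\end{rem}

Following \cite{GTT}, $R$ is \emph{almost Gorenstein} if there is an exact sequence $0\to R\to\omega\to C\to0$ such that the multiplicity of $C$ equals its minimal number of generators.
Here $C=0$ is allowed, and otherwise the multiplicity is taken in dimension $\dim C$.
Theorem \ref{A}(b) results from Theorem \ref{main} and the next proposition.

\begin{prop}\label{ag}
If $d>0$, $k$ is infinite and $\m\subseteq\tr\omega$, then $R$ is almost Gorenstein.
\end{prop}

\begin{proof}
We may assume that $R$ is not Gorenstein, so that $\tr\omega=\m$.
The ring $\mathrm{gr}_\m(R)$ has finitely many primes of dimension $d$.
For each of them, the elements of $\m$ whose class in $\m/\m^2$ lies in that prime form an ideal $V_i\subsetneq\m$.
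As $k$ is infinite, no module is a finite union of proper submodules.
We can therefore choose first $w\in\omega$ outside all the submodules $\{w\mid h(w)\in V_i\text{ for all }h\in\omega^*\}$, and then $h\in\omega^*$ such that $x=h(w)$ lies in no $V_i$.
The class of $x$ extends to a linear system of parameters of $\mathrm{gr}_\m(R)$.
So there is an ideal $J=(x_2,\dots,x_d)$ such that $(x)+J$ is a minimal reduction.

At a minimal prime $\p$, the map $h_\p:\omega_\p\to R_\p$ is a surjection between modules of equal length.
As $\omega$ is CM, it follows that $h$ is injective.
Thus $I=h(\omega)\cong\omega$ and $x\in I\subseteq\m$.
By the depth lemma, $R/I$ and $C=I/(x)$ are CM over $R/(x)$.
In particular $x_2,\dots,x_d$ is regular on $R/I$, so $I\cap J=JI$.
Since $\m^2\subseteq(x)+J$, we get
$$
\m I\subseteq I\cap((x)+J)=(x)+(I\cap J)=(x)+JI.
$$
Hence $\m C=JC$, and $C$ is an Ulrich $R/(x)$-module.
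So $0\to R\xrightarrow{x}I\to C\to0$ is a sequence of the required kind.
\end{proof}

\section{Low dimensions and exact structure}\label{s3}

This section completes the proof of Theorem \ref{A} and proves Theorem \ref{B}.

\subsection{Dimension one}
Here $X=\m$.
For Theorem \ref{A}(c), only the implication (8)$\Rightarrow$(7) is still missing.

\begin{prop}\label{one}
If $d=1$, $k$ is infinite and $R$ is almost Gorenstein, then $\m^\dag\cong\m$.
\end{prop}

\begin{proof}
Let $(x)$ be a minimal reduction, and let $w$ be the image of $1$ in a sequence $0\to R\to\omega\to C\to0$ as in the definition.
Comparing lengths at the minimal primes shows that $C$ has finite length.
The condition on $C$ then says that $\m C=0$, so $\m w\subseteq\m\omega\subseteq Rw$.
Since $\m^2=x\m$, the module $\m\omega$ is Ulrich, and so it is not free.
Hence $\m\omega=\m w\cong\m$.
The surjection $\m\otimes_R\omega\to\m\omega$ has a kernel of finite length, and therefore
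$$
\m^\dag\cong(\m\omega)^\dag\cong(\m\otimes_R\omega)^\dag\cong\Hom_R(\m,R)\cong((x):_R\m)=\m,
$$
where the last isomorphism is $f\mapsto f(x)$.
\end{proof}

\subsection{Dimension two}
Let $d=2$.
Since $\Ext_R^1(\m,\omega)\cong\Ext_R^2(k,\omega)\cong k$, there is a nonsplit exact sequence
$$
\sigma:\quad0\to\omega\xrightarrow{\iota}E\to\m\to0,
$$
and it determines $E$ up to isomorphism.
The module $E$ is the \emph{fundamental module} of $R$; see \cite{A,YK}.

It is well known that $E$ is CM and $E^\dag\cong E$; here is the argument.
Apply $(-)^\dag$ to $\sigma$.
The connecting map $R\to\Ext_R^1(\m,\omega)\cong k$ is onto and $\Ext^2_R(\m,\omega)=0$.
So $\Ext_R^i(E,\omega)=0$ for $i>0$, which means that $E$ is CM.
As $\m^\dag\cong\omega$, we also get an exact sequence $0\to\omega\to E^\dag\to\m\to0$.
It does not split, because $\m$ is not CM.
Hence $E^\dag\cong E$.

\begin{prop}\label{two}
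If $d=2$, $k$ is infinite and $\omega$ generates $X$, then $X\in\add E$.
\end{prop}

\begin{proof}
The module $\omega/Q\omega$ is the injective hull of $k$ over $R/Q$, so it is faithful and has simple socle.
Its submodule $\m\omega/Q\omega$ is thus nonzero, and is killed by $\m$, so it is the socle.
By Lemma \ref{key} we have isomorphisms $\Ext_R^1(\m,M)\cong\Ext_R^2(k,M)\cong\soc(M/QM)$, natural in the CM module $M$.
Under them $\sigma$ corresponds to a generator of $\m\omega/Q\omega$.
For a map $g:\omega\to M$, this gives
$$
g\text{ extends along }\iota\iff g_*\sigma=0\iff g(\m\omega)\subseteq QM.
$$
We use this twice.
First, $\m X=QX$, so a surjection $\omega^{\oplus n}\to X$ extends to a map $\pi:E^{\oplus n}\to X$.
In particular $u=\pi(v)$ for some $v\in\iota(\omega)^{\oplus n}$.
Second, $\iota$ extends along itself, so $\m v\subseteq QE^{\oplus n}$.
Lemma \ref{split} now shows that $\pi$ splits.
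\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(d)]
Yoshino and Kawamoto \cite{YK} proved that the fundamental module of a two-dimensional complete normal local domain with residue field $\C$ is decomposable if and only if the ring is a cyclic quotient singularity.
So in our case $E$ is indecomposable.
If (6) holds, then Proposition \ref{two} and the Krull--Schmidt theorem give $X\cong E^{\oplus s}$ for some $s$.
Since $E^\dag\cong E$, we obtain (7).
\end{proof}

\subsection{Projective and injective Ulrich modules}
We return to arbitrary $d$ and $k$.
For the axioms of an exact category, see \cite[Appendix A]{Ke}.

\begin{proof}[Proof of Theorem \ref{B}]
Let $0\to L\to M\to N\to0$ be exact with $M$ and $N$ Ulrich.
We claim that $L$ is Ulrich, and that the sequence splits if $N=X$.
To see this we may assume that $k$ is infinite.
Then $L$ is CM and $L/QL$ embeds in $M/QM$, which gives the first claim.
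Lemma \ref{split} gives the second.

Thus the deflations are all the surjections in $\ul(R)$, and they are closed under composition.
They are closed under pullback, because the pullback of $M\to N$ along $N'\to N$ is the kernel of the surjection $M\oplus N'\to N$.
The exact duality $(-)^\dag$ supplies the dual axioms.
The object $X$ is projective by the claim, and it generates every object by Proposition \ref{gen}(i).
So there are enough projectives, and they form $\add X$.
The statement on injectives is dual.

If $X\in\add X^\dag$, then (6) holds, because $\omega$ generates $X^\dag$ by Proposition \ref{gen}(iii) and Lemma \ref{dual}.
Conversely, assume (1)--(6) and put $Y=X^\dag$.
By (3) there is an exact sequence $0\to Y\to P\to N\to0$ with $P$ free and $N$ CM.
Its class lies in
$$
\Ext_R^1(N,Y)\cong\Ext_R^1(X,N^\dag)\cong\Ext_R^{d+1}(k,N^\dag),
$$
which is killed by $\m$.
So for $a\in\m$, multiplication by $a$ on $Y$ factors through $P$.
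Consequently $\m$ kills the functor $\Ext_R^1(Y,-)$.

Take an exact sequence $\xi:0\to L\to X^{\oplus n}\to Y\to0$ of Ulrich modules.
We show that it splits, and for this we may assume that $k$ is infinite.
Modulo $Q$ it becomes an exact sequence of vector spaces.
Hence $L\to L/QL$ extends to $X^{\oplus n}$, that is, $\xi$ maps to zero in $\Ext_R^1(Y,L/QL)$.
Put $L_i=L/(x_1,\dots,x_i)L$.
The element $x_i$ is regular on $L_{i-1}$ and kills $\Ext_R^1(Y,L_{i-1})$, so each map $\Ext_R^1(Y,L_{i-1})\to\Ext_R^1(Y,L_i)$ is injective.
Therefore $\xi=0$.
Thus $X^\dag\in\add X$, and dualizing gives $X\in\add X^\dag$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} M. Auslander, Rational singularities and almost split sequences, \emph{Trans. Amer. Math. Soc.} \textbf{293} (1986), 511--531.
\bibitem{BHU} J. P. Brennan, J. Herzog and B. Ulrich, Maximally generated Cohen--Macaulay modules, \emph{Math. Scand.} \textbf{61} (1987), 181--203.
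\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.
\bibitem{DDD} H. Dao, S. Dey and M. Dutta, Ulrich split rings, arXiv:2210.03872.
\bibitem{GTT} S. Goto, R. Takahashi and N. Taniguchi, Almost Gorenstein rings -- towards a theory of higher dimension, \emph{J. Pure Appl. Algebra} \textbf{219} (2015), 2666--2712.
\bibitem{HHS} J. Herzog, T. Hibi and D. I. Stamate, The trace of the canonical module, \emph{Israel J. Math.} \textbf{233} (2019), 133--165.
\bibitem{H} M. Hochster, Canonical elements in local cohomology modules and the direct summand conjecture, \emph{J. Algebra} \textbf{84} (1983), 503--553.
\bibitem{Ke} B. Keller, Chain complexes and stable categories, \emph{Manuscripta Math.} \textbf{67} (1990), 379--417.
\bibitem{Ko} T. Kobayashi, Syzygies of Cohen--Macaulay modules over one dimensional Cohen--Macaulay local rings, arXiv:1710.02673.
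\bibitem{KT} T. Kobayashi and R. Takahashi, Ulrich modules over Cohen--Macaulay local rings with minimal multiplicity, \emph{Q. J. Math.} \textbf{70} (2019), 487--507. Statement numbers refer to arXiv:1711.00652 (November 2017).
\bibitem{S} J.-P. Serre, Sur la dimension homologique des anneaux et des modules noeth\'eriens, \emph{Proceedings of the International Symposium on Algebraic Number Theory (Tokyo and Nikko, 1955)}, Science Council of Japan, 1956, 175--189.
\bibitem{T} R. Takahashi, Syzygy modules with semidualizing or G-projective summands, \emph{J. Algebra} \textbf{295} (2006), 179--194.
\bibitem{U} B. Ulrich, Gorenstein rings and modules with high numbers of generators, \emph{Math. Z.} \textbf{188} (1984), 23--32.
\bibitem{YK} Y. Yoshino and T. Kawamoto, The fundamental module of a normal local domain of dimension $2$, \emph{Trans. Amer. Math. Soc.} \textbf{309} (1988), 425--431.
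\end{thebibliography}

\end{document}
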